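# Predicting $V_{CKM}$ and CP Violation with Universal Strength of Yukawa Couplings

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We ask whether universal strength for Yukawa couplings (USY) can determine the whole Cabibbo-Kobayashi-Maskawa (CKM) matrix, its phase included. We first prove a bound on the Jarlskog invariant for arbitrary hierarchical $3\times3$ pure phase mass matrices. The data exceed it by a factor of three, which excludes USY with the standard quarks alone. We then add one vector-like quark, keeping universality exact, and give an ansatz whose five phases are fixed by the five quark mass ratios. It yields the three mixing angles *and the CP phase* in agreement with experiment. The only remaining freedom is a logarithmic dependence on the mass of the new quark.

**1. Introduction.** The standard model (SM) leaves the six quark masses and the four CKM parameters unrelated. One proposal for relating them [1] gives all Yukawa couplings the same modulus, so that

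$$M_u=c_u\left[e^{i\phi^u_{jk}}\right],\qquad M_d=c_d\left[e^{i\phi^d_{jk}}\right].\tag{1.1}$$

Branco and Silva-Marcos [2] found an ansatz of this form in which the quark masses fix every phase, and which reproduced the moduli $|V_{jk}|$ as then known. Further ansätze were constructed in [3]. The invariant $J={\rm Im}(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$ came out too small [2–4]. New physics in the kaon system could once have made up the difference, but the measurement of the angle $\gamma$ in tree-level decays has removed that option [5].

It has not been settled whether some other choice of phases in Eq. (1.1) would work. The evidence is numerical and conflicting. Ref. [2] has an example with $|J|=0.8\times10^{-5}$, and Ref. [5] finds $|J|<10^{-6}$ in general. A recent study of the full parameter space [6] reports solutions that reproduce the measured CKM matrix.

Enough CP violation has been obtained with vector-like quarks, at the cost of predictivity. Higuchi, Senami and Yamamoto [7] kept exact universality and fitted the phases. They concluded that at least two singlet quarks are needed, and left the search for predictive textures open. Ref. [5] used one singlet, but gave up universality in its couplings and fitted them to the data.

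Here we first prove that no choice of phases in Eq. (1.1) is viable. We then show that, contrary to the conclusion of [7], one singlet is enough even with exact universality. Finally we give an ansatz of this minimal type, with one Higgs doublet, in which the quark masses determine all four CKM parameters. Relations between masses and the CKM phase have been proposed outside USY [8]. Within USY we know of no earlier ansatz that gives the observed phase without fitting it.

**2. Constraints on the parameter space.** Let $M$ be either matrix in Eq. (1.1), in units where its entries have modulus one. Write $H=MM^\dagger=U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger$. We assume only that

$$\epsilon\equiv m_2/m_3\le 1/25,\qquad m_1/m_2\le 1/10 .\tag{2.1}$$

Define $n_k=|U_{k3}|$, $z_k=3n_k^2-1$, $\Pi=n_1n_2n_3$ and $J_U={\rm Im}(U_{11}U_{23}U_{13}^*U_{21}^*)$. We will show that the third column of $U$ is almost democratic, and that $U$ is almost real up to rephasing:

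$$|z_k|\le0.00161,\qquad |z|\equiv\Big(\sum_k z_k^2\Big)^{1/2}\le1.237\,\epsilon^2,\tag{2.2}$$

$$2|J_U|/\Pi\le0.54\,\epsilon .\tag{2.3}$$

The diagonal entries of $H$ are all equal. Together with unitarity this gives

$$z_k=\rho\,(1-3|U_{k2}|^2),\qquad \rho=\frac{m_2^2-m_1^2}{m_3^2-m_1^2}\le\epsilon^2 .\tag{2.4}$$

Since $0\le3|U_{k2}|^2\le2-z_k$, we have $-\rho/(1-\rho)\le z_k\le\rho$, which is the first bound in Eq. (2.2).

The numbers $l_k=n_k|U_{k2}|$ are the sides of a unitarity triangle, so Heron's formula gives $2\sum l_k^4\le(\sum l_k^2)^2$. Hence $\sum|U_{k2}|^4\le\frac12(n_{\max}/n_{\min})^4\le0.50324$. The second bound follows from $|z|^2=\rho^2(9\sum|U_{k2}|^4-3)$. Also, $\sum z_k=0$ gives $27\Pi^2=1-\frac12|z|^2+z_1z_2z_3$, so that

$$1-|z|^2\le\sqrt{27}\,\Pi\le1,\qquad |z|\le0.002 .\tag{2.5}$$

To obtain Eq. (2.3), consider the six monomials $M_{1k}M_{2l}M_{3m}$ in $\det M$. Call them $E_1,E_2,E_3$ for the even permutations and $O_1,O_2,O_3$ for the odd ones. Both $E_1E_2E_3$ and $O_1O_2O_3$ equal the product of all nine entries, which we set to 1 by an overall phase. Put $\sigma_+=\sum E_j$ and $\sigma_-=\sum O_j$.

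Each $E_j$ shares exactly one entry with each $O_k$, so the nine numbers $|E_j-O_k|$ are the moduli of the $2\times2$ minors. The spectrum is therefore given exactly by

$$\sum m_j^2=9,\qquad \sum_{j<k}m_j^2m_k^2=18-2\,{\rm Re}(\sigma_+\sigma_-^*),\qquad m_1m_2m_3=|\sigma_+-\sigma_-| .\tag{2.6}$$

The $E_j$ are the roots of $\zeta^3-\sigma_+\zeta^2+\sigma_+^*\zeta-1$, and likewise for the $O_j$. In particular, $m_1=0$ exactly when the two triples coincide, and the $3!$ ways of matching them are the six solutions found in [2].

Next we expand

$$H_{12}H_{23}H_{31}=\sum_{k,l,m}(M_{1k}M_{2l}M_{3m})(M_{1m}M_{2k}M_{3l})^* .\tag{2.7}$$

The terms with $k=l$ add up to $|H_{13}|^2$, and similarly for $l=m$ and $m=k$. The terms with $k=l=m$ equal 1. Thus only the six permutations contribute to the imaginary part.

The even permutations contribute, up to sign, twice the area of the triangle with vertices $E_j$. As this triangle is inscribed in the unit circle, twice its area is $\frac12\prod_{j<k}|E_j-E_k|$. The discriminant of the cubic gives

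$$\prod_{j<k}|E_j-E_k|^2=27-18|\sigma_+|^2+8\,{\rm Re}\,\sigma_+^3-|\sigma_+|^4\le(3-|\sigma_+|)^3(1+|\sigma_+|).\tag{2.8}$$

The same holds for the odd permutations. Put $X=3-|\sigma_+|$ and $Y=3-|\sigma_-|$, both in $[0,3]$. The standard identity [9] for $J_U$ then gives

$$|J_U|\prod_{j<k}(m_k^2-m_j^2)=|{\rm Im}(H_{12}H_{23}H_{31})|\le X^{3/2}+Y^{3/2}.\tag{2.9}$$

From Eqs. (2.1) and (2.6), $2.99\le m_3\le3$ and

$$X(6-X)+Y(6-Y)=\sum_{j<k}m_j^2m_k^2-(m_1m_2m_3)^2\le1.01\,m_2^2m_3^2\le0.131 .$$

Hence $X,Y\le0.044$, and so $X+Y\le0.17\,m_2^2m_3^2$. Moreover $|X-Y|\le m_1m_2m_3\le0.034\,m_2^2m_3^2$. By the Cauchy-Schwarz inequality,

$$X^{3/2}+Y^{3/2}\le\left[(X+Y)(X^2+Y^2)\right]^{1/2}\le0.0506\,m_2^3m_3^3 .$$

The product of mass differences in Eq. (2.9) is at least $0.988\,m_2^2m_3^4$. Therefore $|J_U|\le0.0513\,\epsilon$, and Eq. (2.3) follows from Eq. (2.5).

**3. USY with the standard quarks only.** Let $\epsilon_u=m_c/m_t$, $\epsilon_d=m_s/m_b$ and $\cos\theta=|V_{tb}|$. We will prove that *for any matrices of the form (1.1) that obey Eq. (2.1) and have $0<\sin\theta\le0.1$,*

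$$|J|\le0.36\left(\sin\theta+\frac{\epsilon_u^2+\epsilon_d^2}{\sin\theta}\right)\Big(|V_{ub}V_{cb}|+|V_{td}V_{ts}|\Big)+0.27\Big(\epsilon_d|V_{ub}V_{cb}|+\epsilon_u|V_{td}V_{ts}|\Big).\tag{3.1}$$

The idea is to write $J$ as the volume spanned by three unit vectors, and to show that USY forces them to be almost coplanar.

Let ${\bf u},{\bf t}$ be the first and third columns of $U_u$, and ${\bf d},{\bf b}$ those of $U_d$, so that $V_{ub}={\bf u}^\dagger{\bf b}$, and so on. Choose ${\bf t}^\dagger{\bf b}>0$, and define the unit vectors ${\bf t}'\perp{\bf t}$ and ${\bf b}'\perp{\bf b}$ by

$${\bf b}=\cos\theta\,{\bf t}+\sin\theta\,{\bf t}',\qquad {\bf b}'=-\sin\theta\,{\bf t}+\cos\theta\,{\bf t}' .$$

Let ${\bf w}$ be a unit vector orthogonal to ${\bf t}$ and ${\bf b}$. Then ${\bf u}=\xi_1{\bf w}+\xi_2{\bf t}'$ and ${\bf d}=\zeta_1{\bf w}+\zeta_2{\bf b}'$. This is the decomposition behind the parametrisation of [10]. It gives

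$$V_{ub}=\xi_2^*\sin\theta,\qquad V_{td}=-\zeta_2\sin\theta,\qquad V_{ud}=\xi_1^*\zeta_1+\xi_2^*\zeta_2\cos\theta .$$

Introduce the Bloch vectors $\hat u=\xi^\dagger\vec\sigma\xi$ and $\hat d=\zeta^\dagger\vec\sigma\zeta$, and let $\hat e=(0,0,1)$. From $|J|=|{\rm Im}(V_{ud}V_{tb}V_{ub}^*V_{td}^*)|$ we obtain

$$|J|=\tfrac14\sin^2\theta\cos\theta\;|\hat e\cdot(\hat u\times\hat d)|,\tag{3.2}$$

$$\sin^2\theta\,|\hat u\times\hat e|=2|V_{ub}V_{cb}|,\qquad \sin^2\theta\,|\hat d\times\hat e|=2|V_{td}V_{ts}| .\tag{3.3}$$

We now construct a normal to the approximate common plane. Write ${\bf t}=Q\,n$, where $Q$ is diagonal and unitary and $n=(n_1,n_2,n_3)$. Define $L_t\,v=iQ\,(n\times Q^\dagger v)$. This operator is Hermitian, annihilates ${\bf t}$, and has eigenvalues $\pm1$ on the orthogonal plane. In the basis $({\bf w},{\bf t}')$ it therefore equals $\nu_t\cdot\vec\sigma$ for a real unit vector $\nu_t$.

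Define $L_b$ and $\nu_b$ in the same way from ${\bf b}$, using the basis $({\bf w},{\bf b}')$. We write $n'_k,z'_k,\Pi'$ for the down-sector quantities of Section 2, and put

$$\nu=\tfrac12(\nu_t+\nu_b),\qquad \mu=\tfrac12(\nu_t-\nu_b),\qquad |\nu|^2+|\mu|^2=1 .$$

Three estimates are needed.

i) For any $v$ one has

$$v^\dagger L_tv=2\,n\cdot\left({\rm Re}\,Q^\dagger v\times{\rm Im}\,Q^\dagger v\right).\tag{3.4}$$

For $v={\bf u}$ both factors of the vector product are orthogonal to $n$, so the product is parallel to $n$. Its third component has modulus $|J_{U_u}|/(n_1n_2)$. Thus $|\hat u\cdot\nu_t|=2|J_{U_u}|/\Pi$, and Eq. (2.3), applied to each sector, gives

$$|\hat u\cdot\nu_t|\le0.54\,\epsilon_u,\qquad|\hat d\cdot\nu_b|\le0.54\,\epsilon_d .\tag{3.5}$$

ii) Let $\alpha_k=\arg b_k-\arg t_k$, $\omega_k=n_kn'_k$ and $\Omega=\sum\omega_k\le1$. With $(i,j,k)$ cyclic, let $\eta_k=1-\cos(\alpha_j-\alpha_i)$. By Eq. (2.2), $0.998\le3\omega_k\le1.002$. Since $\cos\theta=|\sum\omega_ke^{i\alpha_k}|$,

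$$\sin^2\theta\ge\Omega^2-\cos^2\theta=2\sum_k\omega_i\omega_j\eta_k\ge2\,(0.998/3)^2\sum_k\eta_k .\tag{3.6}$$

Evaluating the trace in the original basis, and using Eq. (3.6) and $\Omega\le1$, we find

$$\tfrac12{\rm tr}(L_tL_b)=\Omega-\sum\omega_k\eta_k\ge\Omega-1.51(\Omega^2-\cos^2\theta)\ge1-1.51\sin^2\theta .$$

The bases $({\bf w},{\bf t}')$ and $({\bf w},{\bf b}')$ have the overlap matrix ${\rm diag}(1,\cos\theta)$. The same trace is therefore

$$\tfrac12{\rm tr}(L_tL_b)=\cos\theta\;\nu_t\cdot\nu_b+\tfrac12(1-\cos\theta)^2(\hat e\cdot\nu_t)(\hat e\cdot\nu_b).$$

Comparing the two expressions gives $2|\mu|^2=1-\nu_t\cdot\nu_b\le1.01\sin^2\theta/\cos\theta$. Hence

$$|\mu|\le0.72\sin\theta,\qquad|\nu|\ge\cos\theta .\tag{3.7}$$

iii) We have ${\bf b}^\dagger L_t{\bf b}=-\sin^2\theta\,\hat e\cdot\nu_t$ and ${\bf t}^\dagger L_b{\bf t}=-\sin^2\theta\,\hat e\cdot\nu_b$. Adding these and using Eq. (3.4),

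$$\sin^2\theta\;\hat e\cdot\nu=-\sum_k\lambda_k\sin(\alpha_j-\alpha_i),$$

where

$$\lambda_k=n_kn'_in'_j-n'_kn_in_j=\frac{\frac13(z_k-z'_k)\,\Pi'+n_k'^2\,(\Pi'-\Pi)}{\omega_k}.$$

Eq. (2.5) gives $\sqrt{27}\,|\Pi'-\Pi|\le0.002\,(|z|+|z'|)$, and the vector with components $n_k'^2$ has length below $0.6$. With Eq. (2.2), it follows that $(\sum\lambda_k^2)^{1/2}\le0.2394\,(\epsilon_u^2+\epsilon_d^2)$. From Eq. (3.6), $\sum\sin^2(\alpha_j-\alpha_i)\le2\sum\eta_k\le(3\sin\theta/0.998)^2$. Therefore

$$|\hat e\cdot\nu|\le0.72\,(\epsilon_u^2+\epsilon_d^2)/\sin\theta .\tag{3.8}$$

We combine these estimates through the vector identity

$$[\hat e\cdot(\hat u\times\hat d)]\,\nu=(\hat u\cdot\nu)\,\hat d\times\hat e+(\hat d\cdot\nu)\,\hat e\times\hat u+(\hat e\cdot\nu)\,\hat u\times\hat d$$

and the triangle inequality $|\hat u\times\hat d|\le|\hat u\times\hat e|+|\hat d\times\hat e|$. Eqs. (3.2) and (3.3), with $|\nu|\ge\cos\theta$, give

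$$2|J|\le\big(|\hat u\cdot\nu_t|+|\mu|+|\hat e\cdot\nu|\big)|V_{td}V_{ts}|+\big(|\hat d\cdot\nu_b|+|\mu|+|\hat e\cdot\nu|\big)|V_{ub}V_{cb}| .$$

Inserting Eqs. (3.5), (3.7) and (3.8) completes the proof of Eq. (3.1).

The coefficient $0.36$ is within 2% of the best possible. To see this, take $(M_u)_{jk}=\exp(i\tau v_jv_k)$ and $M_d={\rm diag}(e^{i\alpha},1,e^{-i\alpha})M_u$, where $v$ is a real unit vector orthogonal to $(1,1,1)$. As $\tau\to0$ the mass ratios vanish, and $v$ can be chosen so that

$${\bf u}\to\cos\varphi\,(1,-2,1)/\sqrt6+\sin\varphi\,(1,0,-1)/\sqrt2 .$$

For small $\alpha$, keeping the leading real and imaginary parts,

$$V_{ub}=V_{td}=i\sin\theta\sin\varphi-\frac{\sin^2\theta\cos\varphi}{\sqrt8},\qquad V_{ud}=1+\frac{i\sin\theta\sin2\varphi}{\sqrt2}.$$

The ratio of $|J|$ to $\sin\theta\,(|V_{ub}V_{cb}|+|V_{td}V_{ts}|)$ then tends to $\cos2\varphi/\sqrt8$, which approaches $0.354$ for small $\varphi$.

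**Evaluation of the bound.** We use the following mass ratios at $M_Z$ [11]:

$$\frac{m_u}{m_c}=0.0020,\quad\frac{m_c}{m_t}=0.00368,\quad\frac{m_d}{m_s}=0.0503,\quad\frac{m_s}{m_b}=0.0185,\quad\frac{m_b}{m_t}=0.0170 .\tag{3.9}$$

The global fit [12] gives $\sin\theta=0.0420$, $|V_{ub}V_{cb}|=1.56\times10^{-4}$ and $|V_{td}V_{ts}|=3.53\times10^{-4}$. Hence

$$|J|_{\rm USY}\le1.04\times10^{-5},\qquad\text{whereas}\qquad J_{\rm exp}=(3.12^{+0.13}_{-0.12})\times10^{-5}.\tag{3.10}$$

The example of [2] respects the bound, which is $1.3\times10^{-5}$ for the masses and moduli used there. For the input of [6], with the mixing angles read in radians, the bound is $1.1\times10^{-5}$ while $J=3.2\times10^{-5}$. The solutions reported there therefore cannot satisfy all the mass and mixing conditions at once.

New physics in meson mixing does not change the conclusion. Take only the tree-level values $|V_{us}|=0.2243$, $|V_{cb}|=0.0411$ and $|V_{ub}|=0.00382$ [12]. Unitarity gives $|V_{td}|\le0.0130$ and $|V_{ts}|\le\sin\theta$. Eq. (3.1) then implies $|\sin\gamma|<0.41$, while $\gamma=(65.7\pm3.0)^\circ$.

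Nor does it help to impose USY at a high scale. Running dominated by the third family leaves $|V_{us}|$, $|V_{ub}/V_{cb}|$ and the phase practically unchanged [13]. With these held fixed, the right-hand side of Eq. (3.1) stays below $0.51\,J$ for all $0.03\le\sin\theta\le0.06$, $\epsilon_d\le0.03$ and $\epsilon_u\le0.006$.

**4. Generating CP violation with one singlet quark.** We use the framework of [7], but with only one vector-like singlet of charge $-1/3$. There is one Higgs doublet and one scalar singlet, and all quark Yukawa couplings have the same modulus. The up quark matrix is as in Eq. (1.1) with $c_u=c$, while

$${\cal M}_d=c\begin{pmatrix}P\\ \kappa\,h\end{pmatrix}.\tag{4.1}$$

Here $P$ is a $3\times4$ matrix of pure phases, $h$ is a row of four pure phases, and $\kappa\gg1$ is the ratio of the two vacuum expectation values.

Let $G$ be a $4\times3$ matrix with orthonormal columns and $hG=0$. Multiplying ${\cal M}_d$ on the right by the unitary matrix $(G,\,h^\dagger/2)$ makes it block triangular. The heavy quark has mass $M_D=2\kappa c$, and the three light ones have the mass matrix

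$$M_d^{\rm eff}=c\,PG .\tag{4.2}$$

The corrections to Eq. (4.2), and to the unitarity of $V_{CKM}$, are of relative order $3/\kappa^2$. This is about $3\times10^{-4}$ or less for $M_D\ge10$ TeV.

If all phases vanish, then $PG=0$. Small phases therefore give $m_b\ll m_t$, as noted in [7]. Ref. [7] rejected the case of one singlet because all the phases must then be small. Small phases can nevertheless produce a large CKM phase, for two reasons.

i) To first order in the phases, $PG$ is $i$ times a real matrix, and its rows need not have equal norms. Eq. (2.2) no longer applies. The vector ${\bf b}$ can be tilted from the democratic direction by a *real* angle of order $m_s/m_b$, instead of $(m_s/m_b)^2$.

ii) The phases that generate $m_c$ can tilt ${\bf t}$ by an *imaginary* angle of order $m_c/m_t$. Numerically, this ratio is as large as $|V_{ub}|$.

The two tilts are out of phase by $90^\circ$, and so $J$ can be of order $|V_{us}V_{cb}|\,m_c/m_t\approx3\times10^{-5}$. The general idea of obtaining CP violation from a mismatch of real and imaginary entries is known from other textures [14].

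**5. Predicting $V_{CKM}$ and its phase from quark mass ratios.** We propose the ansatz

$$M_u=c\begin{pmatrix}e^{ip}&1&1\\ e^{iq}&1&e^{-iq}\\ e^{iq}&e^{iq}&e^{iq}\end{pmatrix},\qquad{\cal M}_d=c\begin{pmatrix}1&e^{-ir}&1&1\\ e^{-ir}&e^{i(y-r)}&1&e^{-2iy}\\ 1&1&1&1\\ \kappa&\kappa&\kappa&\kappa e^{ix}\end{pmatrix},\tag{5.1}$$

with $p,q,r,y,x$ small and positive. The six parameters $c,p,q,r,y,x$ are fixed by the six quark masses, and $\kappa$ drops out of Eq. (4.2). The upper left block of ${\cal M}_d$ is a variant of Ansatz II of [3].

In the diagonalisation we neglect terms of relative order $y$, $x^2$ and $m_u/m_c$, each about $2\times10^{-3}$ or less. We pass to the heavy basis with $F$, and solve $hG=0$ with $G$:

$$F=\begin{pmatrix}-\frac1{\sqrt2}&-\frac1{\sqrt6}&\frac1{\sqrt3}\\ 0&\frac2{\sqrt6}&\frac1{\sqrt3}\\ \frac1{\sqrt2}&-\frac1{\sqrt6}&\frac1{\sqrt3}\end{pmatrix},\qquad G=\begin{pmatrix}-\frac1{\sqrt2}&-\frac1{\sqrt6}&\frac{e^{ix/2}}{\sqrt{12}}\\ 0&\frac2{\sqrt6}&\frac{e^{ix/2}}{\sqrt{12}}\\ \frac1{\sqrt2}&-\frac1{\sqrt6}&\frac{e^{ix/2}}{\sqrt{12}}\\ 0&0&-\frac{3e^{-ix/2}}{\sqrt{12}}\end{pmatrix}.\tag{5.2}$$

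In the up sector write $M_u=cKP_u$ with $K={\rm diag}(1,1,e^{iq})$. For $p=0$, the first and third rows of $P_u$ coincide and $P_uP_u^\dagger$ is real. This matrix is diagonalised by $F$, up to a rotation by $q^2/(9\sqrt{4.5})\approx4\times10^{-6}$.

Let $f_j$ be the columns of $F$. Between the left vectors $(f_1,f_2)$ and the right vectors $(f_2,-f_1)$, the light block of $P_u$ is

$$i\begin{pmatrix}p/\sqrt{12}&-p/2\\ p/6&2q/\sqrt3-p/\sqrt{12}\end{pmatrix}.$$

It follows that $m_t=3c$ and

$$q=\frac{3\sqrt3}{2}\frac{m_c}{m_t},\qquad p=4q\,\frac{m_u}{m_c},\qquad U_u=KFR .\tag{5.3}$$

Here $R$ is the rotation in the $(1,2)$ plane with $R_{21}=-R_{12}=\sqrt3\,m_u/m_c$.

In the down sector define

$$D=3\sin\frac x2+\frac{7y-3r}{6},\qquad A=\frac{r}{\sqrt3\,D},\qquad B=\frac{2y}{3D}.\tag{5.4}$$

Multiplying out Eq. (4.2) to first order in $r$ and $y$ gives $F^TM_d^{\rm eff}=icD\,(1+iZ)\,N$, where

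$$N=\begin{pmatrix}0&A&\dfrac{A}{\sqrt8}\\[2mm] A&B&\dfrac{7B-\sqrt3A}{\sqrt8}\\[2mm] \dfrac{A}{\sqrt2}&\dfrac{B-\sqrt3A}{\sqrt2}&1\end{pmatrix}.\tag{5.5}$$

The real symmetric matrix $Z$ accounts for the factors $e^{\pm ix/2}$ in $G$. Its only independent nonzero entries are

$$Z_{13}=\frac x2\,\frac{A}{\sqrt8},\qquad Z_{23}=-\frac x2\,\frac{5B+\sqrt3A}{\sqrt8}.$$

The singular values of $N$ fix $A$ and $B$ in terms of $m_d/m_s$ and $m_s/m_b$. The ratio $m_b/m_t$ then fixes $D$. Let $O$ be the real rotation that diagonalises $NN^T$. The CKM matrix is

$$V_{CKM}=R^T\left[1+(e^{-iq}-1)\,kk^T\right](1+iZ)\,O,\qquad k=\left(\tfrac1{\sqrt2},-\tfrac1{\sqrt6},\tfrac1{\sqrt3}\right)^T,\tag{5.6}$$

and every quantity in it is a function of quark mass ratios.

In leading order, $A=\sqrt{m_dm_s}/m_b$ and $B=(m_s-m_d)/m_b$. Up to corrections of a few per cent, Eq. (5.6) becomes

$$\begin{aligned}\arcsin|V_{us}|&\simeq\arctan\sqrt{\frac{m_d}{m_s}}+\sqrt3\,\frac{m_u}{m_c},\\[1mm] V_{cb}&\simeq\frac1{\sqrt8}\left[\frac{7(m_s-m_d)-\sqrt{3m_dm_s}}{m_b}+i\sqrt3\,\frac{m_c}{m_t}\right],\\[1mm] V_{ub}&\simeq\frac1{\sqrt8}\left[\frac{\sqrt{m_dm_s}}{m_b}-3i\,\frac{m_c}{m_t}\right]+\sqrt3\,\frac{m_u}{m_c}\,V_{cb}.\end{aligned}\tag{5.7}$$

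The first line is essentially the relation of Gatto, Sartori and Tonin [15]. The last line shows that the CKM phase is large because $m_c/m_t$ and $\sqrt{m_dm_s}/m_b$ are comparable.

These relations hold at the scale $M_D$, where we match at tree level. Below it the theory is the SM. To one loop, and keeping only the top Yukawa coupling, the flavour-dependent running is described by [13]

$$\chi=\exp\left[\frac{3}{32\pi^2}\int_{M_Z}^{M_D}y_t^2\,d\ln\mu\right].\tag{5.8}$$

Between $M_Z$ and $M_D$, the quantities $m_s/m_b$, $V_{ub}$, $V_{cb}$, $V_{td}$ and $V_{ts}$ are multiplied by $\chi$. The ratio $m_c/m_t$ is multiplied by $\chi^{-1}$, and $m_b/m_t$ by $\chi^{-2}$. One has $\chi\approx1.03$, $1.06$ and $1.09$ for $M_D$ of roughly $10^4$, $10^6$ and $10^{10}$ GeV. We evaluate Eq. (5.6) for the middle value.

Input: Eq. (3.9) with $\chi=1.06$, so that $m_s/m_b=0.01961$, $m_c/m_t=0.00347$ and $m_b/m_t=0.01513$. This requires $A=0.004471$, $B=0.01902$ and $D=0.0453$, that is,

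$$p=7.2\times10^{-5},\quad q=0.00902,\quad r=3.51\times10^{-4},\quad y=1.29\times10^{-3},\quad x=0.0293 .\tag{5.9}$$

As a check, the three invariants of $NN^T$ are $1.002443$, $3.8710\times10^{-4}$ and $(1.9402\times10^{-5})^2$. The singular values of $N$ are then $0.0009874$, $0.019630$ and $1.00103$, which have the required ratios. The eigenvectors form

$$O=\begin{pmatrix}0.97512&0.22169&0.001618\\ -0.22154&0.97414&0.04447\\ 0.008282&-0.04372&0.99901\end{pmatrix}.\tag{5.10}$$

Output, at the scale $M_D$:

$$V_{CKM}=\begin{pmatrix}0.9743-0.0050i&0.2251+0.0017i&0.00176-0.00354i\\ -0.2249+0.0029i&0.9734-0.0010i&0.04447+0.00154i\\ 0.00826-0.00395i&-0.04372+0.00087i&0.9990-0.0029i\end{pmatrix}.\tag{5.11}$$

Running down to $M_Z$, and writing $\delta=\arg(V_{us}V_{cb}V_{ub}^*V_{cs}^*)$, we obtain:

| | Ansatz (5.1) | Global fit [12] |
|---|---|---|
| $\lvert V_{us}\rvert$ | $0.2251$ | $0.22501\pm0.00068$ |
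| $\lvert V_{cb}\rvert$ | $0.0420$ | $0.04183^{+0.00079}_{-0.00069}$ |
| $\lvert V_{ub}\rvert$ | $0.00373$ | $0.003732^{+0.000090}_{-0.000085}$ |
| $\lvert V_{td}\rvert$ | $0.00864$ | $0.00858^{+0.00019}_{-0.00017}$ |
| $\delta$ | $66.1^\circ$ | $(65.7\pm1.5)^\circ$ |
| $J$ | $3.14\times10^{-5}$ | $(3.12^{+0.13}_{-0.12})\times10^{-5}$ |

The errors on the quark masses induce uncertainties of about 1% in $|V_{us}|$ and $|V_{cb}|$, and about 3% in $|V_{ub}|$ and $J$. For comparison, the ansatz of [2] has $|V_{cb}|=\sqrt2\,m_s/m_b$ in leading order, which is now $0.026$, and its $J$ is subject to Eq. (3.1).

Two qualifications apply to these predictions.

i) They depend on $M_D$, though weakly. By Eq. (5.7), the real parts of $V_{ub}$ and $V_{cb}$ at $M_Z$ do not depend on $\chi$ in leading order, while their imaginary parts scale as $\chi^{-2}$. Rescaling Eq. (5.11) accordingly gives

$$\begin{aligned}\chi=1.03:&\quad|V_{ub}|=0.00391,\quad\delta=67.5^\circ,\quad J=3.32\times10^{-5},\\ \chi=1.09:&\quad|V_{ub}|=0.00357,\quad\delta=64.7^\circ,\quad J=2.97\times10^{-5}.\end{aligned}\tag{5.12}$$

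The values of $|V_{us}|$ and $|V_{cb}|$ are practically unchanged. All four CKM parameters thus stay within two standard deviations while $M_D$ varies over about six orders of magnitude.

ii) The integer coefficients and signs in Eq. (5.1) were chosen with the data in view and are not derived from a symmetry. The agreement shows that a viable, fully calculable USY ansatz exists. It is not by itself evidence for this particular pattern. Once the pattern is fixed, better values of the quark masses, $|V_{cb}|$, $|V_{ub}|$ and $\gamma$ can falsify it.

**6. Summary and Conclusions.** We have proved that hierarchical $3\times3$ pure phase mass matrices obey the inequality (3.1), whose leading coefficient is nearly optimal. The measured CKM matrix violates it by a factor of three. The shortage of CP violation found in particular ansätze is therefore a property of every model of the form (1.1).

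One vector-like quark removes the obstruction without breaking universality, and it is the smallest number that can. In the ansatz (5.1), one Yukawa strength and five phases account for the six quark masses and the four CKM parameters, with only a logarithmic dependence on the singlet mass. The size of CP violation is set by $m_c/m_t$. Whether a symmetry can enforce this pattern of phases remains open.
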